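# Thresholds for Random Complexes and $\ell^2$-Betti Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons bounded the isoperimetric constants of a cocompact CW-complex from below by $\ell^2$-Betti numbers, using determinantal analogues of uniform spanning forests. We strengthen his inequality by two terms that record the homology of determinantal subcomplexes above the free measure and below the wired one. For amenable groups and irreducible complexes, his measures turn out to be exact thresholds for the vanishing of homology. On every Cayley graph, we prove his conjecture that all components are finite below the wired spanning forest, and we obtain exponential tails. Above that forest, connectivity sets in immediately iff the group is amenable. Thus his proposed determinantal approach to cost fails on every Cayley graph of every non-amenable group whose first $\ell^2$-Betti number is zero.

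## 1. Introduction

Uniform spanning trees were shown to be determinantal by Burton and Pemantle (1993). Their infinite-volume limits, introduced by Pemantle (1991), are the wired and free spanning forests, $\mathsf{WSF}$ and $\mathsf{FSF}$. The kernels of these limits are orthogonal projections $Y^{\rm W}\le Y^{\rm F}$; see Benjamini, Lyons, Peres, and Schramm (2001), cited below as BLPS (2001). Lyons (2009) defined the corresponding projections on the $k$-cells of a CW-complex $X$. When $X$ is contractible and a group $\Gamma$ acts freely and cocompactly, he showed that the densities of the two random complexes differ by the $\ell^2$-Betti number $\beta_k(\Gamma)$. He deduced that $\beta_k(\Gamma)$ bounds an isoperimetric constant of $X$ from below, extending an inequality of Lyons, Pichot, and Vassout (2008).

We add two non-negative terms to that lower bound (Theorem 3.1). One measures the failure of $(k-1)$-cycles to bound in a determinantal subcomplex with any invariant kernel above $Y^{\rm F}$. The other measures the presence of infinite $k$-cycles for any invariant kernel below $Y^{\rm W}$. In the amenable case, Lyons's inequality recovers the vanishing theorem of Cheeger and Gromov (1986), while ours also forces homology groups of random complexes to vanish almost surely (Theorem 4.1). For example, on the cubical complex of $\mathbb R^d$, every invariant enlargement of Lyons's kernel kills the rational reduced $(k-1)$st homology, and every invariant reduction kills the $k$th rational cohomology with compact supports.

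For Cayley graphs, Lyons compared these measures with the phases of Bernoulli percolation. He proved that an invariant projection strictly below $Y^{\rm W}$ gives infinitely many finite components, and conjectured that it gives only finite components. We prove this for all Cayley graphs and all invariant kernels (Theorem 5.1). The component sizes have exponential tails, and our decay rate for the radius is linear in the missing density, which is the best possible order. One cannot argue by stochastic domination by a thinned forest: that already fails on $\mathbb Z$, by Lyons and Steif (2003).

Lyons also observed that if invariant projections slightly above $Y^{\rm F}$ could be chosen to give connected samples, then $\Gamma$ would have cost $1+\beta_1(\Gamma)$, answering a question of Gaboriau (2002). We show that for amenable groups, *every* invariant kernel strictly above $Y^{\rm W}$ gives connected samples. For non-amenable groups, *none* above $Y^{\rm W}$ does unless its expected degree exceeds $2+2(1-\rho)^3/21$, where $\rho$ is the spectral radius (Theorem 6.1). The closest earlier result is Theorem 13.7 of BLPS (2001), on adding independent edges to $\mathsf{WSF}$. More recently, Bursics, Grebík, and Vidnyánszky (2026) found special Cayley graphs of free groups on which connected factor-of-i.i.d. subgraphs cannot approach the cost. This bears on determinantal subgraphs through the factor theorem of OpenAI (2026). Our obstruction applies to every Cayley graph of every non-amenable group with $\beta_1(\Gamma)=0$. It also gives a general criterion for $\mathsf{FSF}$ to be disconnected, including examples of the kind first found by Pete and Timár (2022).

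We do not determine the homology at the threshold itself on $\mathbb R^d$, so Lyons's two questions about it remain open. Nor do we decide Gaboriau's question, since our gap depends on the generating set through $\rho$.

## 2. Determinantal Measures

Let $E$ be a countable set. A **positive contraction** is an operator $Q$ on $\ell^2(E)$ with $0\le Q\le I$. Write $Q(e,f)$ for its entries and $Q_A$ for its submatrix indexed by $A\subseteq E$. The determinantal measure $\mathbf P^Q$ is the law of a random set $\mathfrak F\subseteq E$ with
$$\mathbf P^Q[A\subseteq\mathfrak F]=\det Q_A$$
for all finite $A$. When $Q$ is the orthogonal projection onto $H$, we also write $\mathbf P^H$. We need three facts from Lyons (2003), which can also be found in Section 2 of Lyons (2014).

- The complement of $\mathfrak F$ has law $\mathbf P^{I-Q}$.
- For finite $A$, the variable $|\mathfrak F\cap A|$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $Q_A$.
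- Increasing events that depend on disjoint subsets of $E$ are negatively correlated. In particular, $\det Q_{A\cup A'}\le\det Q_A\det Q_{A'}$ for disjoint finite $A,A'$.

For a function $q$ on $E$, put $q(A):=\sum_{e\in A}q(e)$. The following elementary estimates replace stochastic domination throughout the paper.

**Proposition 2.1.** *Let $Q\le Q'$ be positive contractions and $q(e):=Q'(e,e)-Q(e,e)$. For all finite $A$ and all $\lambda>0$,*
$$\det Q_A\le \exp(-q(A))\det Q'_A,\tag{2.1}$$
$$\mathbf P^{Q'}[A\cap\mathfrak F=\varnothing]\le\exp(-q(A))\,\mathbf P^{Q}[A\cap\mathfrak F=\varnothing],\tag{2.2}$$
$$\det Q'_A\le\exp(\lambda|A|)\sum_{J\subseteq A}\det Q_{A\setminus J}\prod_{e\in J}\frac{q(e)}{\lambda}.\tag{2.3}$$

*Proof.* Put $K:=(Q'-Q)_A$. For (2.1), we may assume that $Q_A$, and hence $Q'_A$, is invertible. Then $M:=(Q'_A)^{-1/2}K(Q'_A)^{-1/2}$ satisfies $0\le M\le I$, so
$$\det Q_A/\det Q'_A=\det(I-M)\le\exp(-\operatorname{tr}M).$$
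Since $(Q'_A)^{-1}\ge I$, we have $\operatorname{tr}M\ge\operatorname{tr}K=q(A)$. This gives (2.1). Applying (2.1) to $I-Q'\le I-Q$ gives (2.2).

For (2.3), let $L$ be the diagonal matrix with entries $q(e)+t$, where $t>0$, and put $N:=Q_A+L/\lambda$. Since $N^{-1}\le\lambda L^{-1}$,
$$\det Q'_A\le\det(N+K)\le\exp\big(\operatorname{tr}(N^{-1}K)\big)\det N\le\exp(\lambda|A|)\det N.$$
Expand $\det N$ in the entries of $L$ and let $t\downarrow0$. ∎

For $T\subseteq E$, let $C_c(T)$ be the space of complex functions on $E$ with finite support contained in $T$, and let $\Pi_T$ be the orthogonal projection onto $\ell^2(T)$. Given a linear subspace $W\subseteq C_c(E)$, write $P_W$ for the orthogonal projection onto its closure. Say that $T$ **$W$-spans** $e$ if $\mathbf 1_e\in W+C_c(T)$. For finite $A$, define
$$\mu_W(A):=\sum_{e\in A}P_W(e,e)-\dim\big(W\cap C_c(A)\big).$$
This is non-negative. The next result shows that when it is small, kernels above $I-P_W$ leave little unspanned.

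**Proposition 2.2.** *Let $P:=I-P_W$ and let $Q\ge P$ be a positive contraction. Put $q(e):=Q(e,e)-P(e,e)$ and $u(e):=\mathbf P^Q[\mathfrak F\text{ does not $W$-span }e]$. Then for every finite $A$,*
$$\Big(\sum_{e\in A}q(e)u(e)\Big)^2\le4\,|A|\,\mu_W(A).$$

*Proof.* Write $n:=|A|$ and $\mu:=\mu_W(A)$. The images of the vectors $\mathbf 1_e$ ($e\in A$) in $C_c(E)/W$ form a matroid of rank $r:=n-\dim(W\cap C_c(A))$. Call $M\subseteq A$ a **flat** if it $W$-spans no element of $A\setminus M$. Let $M(\mathfrak F)$ be the flat of all elements of $A$ that are $W$-spanned by $\mathfrak F\cap A$. For each flat $M$, (2.2) gives
$$\exp\big(q(A\setminus M)\big)\,\mathbf P^Q[M(\mathfrak F)=M]\le\mathbf P^P[\mathfrak F\cap A\subseteq M].$$
Summing over $M$, we obtain
$$\mathbf E^Q\exp\big(q(A\setminus M(\mathfrak F))\big)\le\mathbf E^P\big[\#\{\text{flats containing }\mathfrak F\cap A\}\big].\tag{2.4}$$

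If $J\subseteq A$ supports a non-zero element of $W$, then $\det P_J=0$. Hence $\mathfrak F\cap A$ is $\mathbf P^P$-a.s. independent in the matroid. Every flat containing it is therefore generated by adjoining at most $c:=r-|\mathfrak F\cap A|$ elements. For $x\ge1$, the number of such flats is at most
$$\sum_{j\le c}\binom nj\le x^c(1+1/x)^n\le x^c\exp(n/x).$$
The matrix $P_A$ has rank at most $r$. If $p_1,\dots,p_r$ are its $r$ largest eigenvalues, then $\sum_i(1-p_i)=r-\operatorname{tr}P_A=\mu$, and
$$\mathbf E^P[x^c]=\prod_{i=1}^r\big(1+(x-1)(1-p_i)\big)\le\exp(x\mu).$$
Since $\mu\le n$, we may take $x:=\sqrt{n/\mu}$, or let $x\to\infty$ if $\mu=0$. Thus the right side of (2.4) is at most $\exp(2\sqrt{n\mu})$.

Finally, an element of $A$ that is not $W$-spanned by $\mathfrak F$ lies outside $M(\mathfrak F)$. Jensen's inequality now completes the proof. ∎

## 3. Isoperimetric Inequalities

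Fix $k\ge1$. Let a countable group $\Gamma$ act on a CW-complex $X$ by permuting its cells, with finite cell stabilizers and finitely many orbits of $k$-cells. Let $E$ be the set of $k$-cells, each given an orientation. Every $(k-1)$-cell then has non-zero incidence with only finitely many members of $E$. Coefficients are complex, so our vanishing statements hold equally over $\mathbb Q$. For $T\subseteq E$, let $X_T$ be the union of $T$ and the $(k-1)$-skeleton.

The group acts on $\ell^2(E)$ by signed permutations. An operator is **invariant** if it commutes with this action. For a function $\varphi$ that is constant on orbits, put
$$\langle\varphi\rangle:=\sum_e\varphi(e)/|\Gamma_e|,$$
where $e$ runs over orbit representatives and $\Gamma_e$ is the stabilizer. The von Neumann trace of an invariant operator is $\operatorname{tr}_\Gamma Q=\langle Q(e,e)\rangle$. For a projection, this is the $\Gamma$-dimension of its range.

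Fix a finite set $D\subseteq E$ that meets every orbit. For finite $F\subseteq\Gamma$ and $\varphi\ge0$ constant on orbits,
$$|FD|\le|F||D|\qquad\text{and}\qquad\varphi(FD)\ge|F|\langle\varphi\rangle.\tag{3.1}$$

Let $Z\subseteq C_c(E)$ be the space of finitely supported $k$-cycles, and let $B\subseteq C_c(E)$ be the space of coboundaries of finitely supported $(k-1)$-cochains. They are orthogonal. The free and wired lower matroidal measures of Lyons (2009) have kernels
$$Y^{\rm F}:=I-P_Z\quad\ge\quad Y^{\rm W}:=P_B.$$
Put $\beta:=\operatorname{tr}_\Gamma(Y^{\rm F}-Y^{\rm W})$. When $H_k(X)=0$, this is $\beta_k(X;\Gamma)$, and when $X$ is contractible, it is $\beta_k(\Gamma)$. When $X$ is a Cayley graph and $k=1$, it is $\beta_1(\Gamma)$.

The two kinds of spanning have topological meanings. A set $T$ $Z$-spans $e$ iff $\partial e\in B_{k-1}(X_T)$, where $B_{k-1}$ denotes boundaries of finite chains. Also,
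$$H_c^k(X_T)=C_c(E)\big/\big(B+C_c(E\setminus T)\big),$$
so $E\setminus T$ $B$-spans $e$ iff the class $[e]$ of $\mathbf 1_e$ in this group is zero. By linear duality, $[e]\ne0$ iff some $k$-cycle supported in $T$, possibly with infinite support, is non-zero at $e$.

For invariant positive contractions $Q^+\ge Y^{\rm F}$ and $Q^-\le Y^{\rm W}$, define
$$\theta_+(Q^+):=\Big\langle(Q^+-Y^{\rm F})(e,e)\;\mathbf P^{Q^+}\big[\partial e\notin B_{k-1}(X_{\mathfrak F})\big]\Big\rangle,$$
$$\theta_-(Q^-):=\Big\langle(Y^{\rm W}-Q^-)(e,e)\;\mathbf P^{Q^-}\big[[e]\ne0\text{ in }H^k_c(X_{\mathfrak F})\big]\Big\rangle.$$

For finite $A\subseteq E$, let $\operatorname{bnd}A$ be the set of $(k-1)$-cells that have non-zero incidence both with a cell in $A$ and with a cell in $E\setminus A$. We also use the smaller quantity
$$h(A):=\dim\{\partial(\Pi_Az)\;;\;z\in\mathbb C^E,\ \partial z=0\}.$$
Each chain $\partial(\Pi_Az)$ here is a cycle supported on $\operatorname{bnd}A$, so $h(A)\le|\operatorname{bnd}A|$.

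**Theorem 3.1.** *For all invariant positive contractions $Q^+\ge Y^{\rm F}$ and $Q^-\le Y^{\rm W}$ and every finite non-empty $F\subseteq\Gamma$,*
$$\frac{|\operatorname{bnd}(FD)|}{|F|}\ \ge\ \frac{h(FD)}{|F|}\ \ge\ \beta+\frac{\theta_+(Q^+)^2+\theta_-(Q^-)^2}{4|D|}.$$

*Proof.* Put $A:=FD$. The functions $z\in\mathbb C^E$ with $\partial z=0$ are the linear functionals on $C_c(E)$ that vanish on $B$. Their restrictions to $A$ thus form a space of dimension $|A|-\dim(B\cap C_c(A))$. The kernel of $\partial$ on that space is $Z\cap C_c(A)$. Therefore
$$\begin{aligned}h(A)&=|A|-\dim(B\cap C_c(A))-\dim(Z\cap C_c(A))\\&=\sum_{e\in A}(Y^{\rm F}-Y^{\rm W})(e,e)+\mu_Z(A)+\mu_B(A).\end{aligned}$$
By (3.1), the sum over $e$ is at least $|F|\beta$. Proposition 2.2 with $W=Z$, together with (3.1), gives
$$\mu_Z(A)\ge\frac{(|F|\,\theta_+(Q^+))^2}{4|F||D|}.$$
The complement of a sample from $\mathbf P^{Q^-}$ has kernel $I-Q^-\ge I-P_B$. The same proposition with $W=B$ therefore gives the corresponding bound for $\mu_B(A)$. ∎

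**Remark 3.2.** Let $D$ consist of the $k$-cells in the closure of a fundamental domain. For contractible $X$, dropping the last term in Theorem 3.1 gives Corollary 4.16 of Lyons (2009). His Corollary 4.15 assumes $\tilde b_{k-1}(X)=0$, which we do not need. On the other hand, a hypothesis such as $H_k(X)=0$ is needed there in order to write $\beta_k(X;\Gamma)$ in place of $\beta$, as the Cayley graph of $\mathbb Z^2$ shows. Corollary 6.2 below gives cases where our additional term is strictly positive.

## 4. Amenable CW-Complexes

Keep the setting of Section 3 and suppose that $\Gamma$ is amenable. Choose finite sets $F_n$ with $|F_n\gamma\triangle F_n|/|F_n|\to0$ for all $\gamma\in\Gamma$.

For fixed $w\in C_c(E)$, the support of $\gamma w$ meets both $F_nD$ and its complement for only $o(|F_n|)$ elements $\gamma$. Indeed, there are finite $K,K'\subseteq\Gamma$, independent of $n$, such that every such $\gamma$ satisfies $\gamma\in F_nK'$ and $\gamma K\not\subseteq F_n$.

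Taking $w$ to be the coboundary of a cell, we get $|\operatorname{bnd}(F_nD)|=o(|F_n|)$. Theorem 3.1 now shows that $\theta_+$ and $\theta_-$ vanish identically. It also recovers the equality $Y^{\rm F}=Y^{\rm W}$ of Lyons (2009), Proposition 4.7. Write $Y$ for this common projection.

The vanishing of $\theta_\pm$ concerns only the cells at which the kernel was changed. To reach the other cells, we need a mild condition. Call $X$ **irreducible** if for every $\Gamma$-invariant $E'$ with $\varnothing\ne E'\ne E$, there are $e\in E'$ and $f\notin E'$ with $Y(e,f)\ne0$.

**Theorem 4.1.** *Let $\Gamma$ be amenable, $X$ be irreducible, and $Q\ne Y$ be an invariant positive contraction.*

(i) *If $Q\ge Y$, then $\mathbf P^Q$-a.s. the natural map $H_{k-1}(X_{\mathfrak F})\to H_{k-1}(X)$ is an isomorphism.*

(ii) *If $Q\le Y$, then $\mathbf P^Q$-a.s. $H^k_c(X_{\mathfrak F})=0$.*

The proof uses a version of the standard Følner approximation of von Neumann dimension; compare Eckmann (1999) and Elek (2006).

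**Lemma 4.2.** *If $W\subseteq C_c(E)$ is a $\Gamma$-invariant linear subspace, then $\mu_W(F_nD)=o(|F_n|)$.*

*Proof.* Write $W$ as an increasing union of subspaces $W_j$, each spanned by the translates of finitely many vectors. Put $A:=F_nD$. For fixed $j$, the count above gives
$$\sum_{e\in A}P_{W_j}(e,e)\le\dim\Pi_AW_j\le\dim(W\cap C_c(A))+o(|F_n|).$$
Hence
$$\limsup_n\frac{\mu_W(F_nD)}{|F_n|}\le|D|\max_{e\in D}\,(P_W-P_{W_j})(e,e).$$
The right side tends to $0$ as $j\to\infty$, because $P_{W_j}\to P_W$ strongly. ∎

*Proof of Theorem 4.1.* For (i), take $W:=Z$. For (ii), take $W:=B$ and replace $\mathfrak F$ by its complement and $Q$ by $I-Q$. In either case, $Q\ge P:=I-P_W$ and $Q\ne P$, and we must show that a.s. $\mathfrak F$ $W$-spans every cell. Off the diagonal, $P$ agrees with $Y$ up to sign.

Let $q$ and $u$ be as in Proposition 2.2. That proposition, Lemma 4.2, and (3.1) give
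$$q(e)u(e)=0\qquad\text{for all }e.\tag{4.1}$$
A non-zero positive operator has a non-zero diagonal entry. Thus the invariant set $E':=\{e\;;\;u(e)=0\}$ is non-empty.

Put $\Pi:=\Pi_{E\setminus E'}$ and $W':=W+C_c(E')$. The set $\mathfrak F\cup E'$ is determinantal with kernel $Q':=I-\Pi+\Pi Q\Pi$. The projection $P':=I-P_{W'}$ has range $W^\perp\cap\ell^2(E\setminus E')$. The positive operator $\Pi P\Pi$ acts as the identity on this range, so $P'\le(\Pi P\Pi)^2$. Consequently,
$$Q'-P'\ \ge\ \Pi P\Pi-(\Pi P\Pi)^2\ =\ \Pi P(I-\Pi)P\Pi\ \ge\ 0.$$
For $f\notin E'$, this gives
$$(Q'-P')(f,f)\ge\sum_{e\in E'}|P(e,f)|^2.$$

By the definition of $E'$, we have $W'+C_c(\mathfrak F\cup E')=W+C_c(\mathfrak F)$ a.s. Thus the pair $(W',Q')$ has the same function $u$ as $(W,Q)$. The argument for (4.1) applies to this new pair as well. Since $u(f)>0$ for $f\notin E'$, it shows that $P(e,f)=0$ for all $e\in E'$ and $f\notin E'$. Irreducibility forces $E'=E$. ∎

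**Remark 4.3.** Each conclusion fails on the opposite side of $Y$, so $Y$ is the exact threshold for both. With $W$ and $Q\ge P$ as in the proof, suppose that a.s. $\mathfrak F$ supports no non-zero element of $W$. Then $|\mathfrak F\cap A|\le|A|-\dim(W\cap C_c(A))$. Taking expectations gives $q(A)\le\mu_W(A)$, contrary to Lemma 4.2. Thus, with positive probability, the random complex in (i) carries a non-zero finite $k$-cycle, so that $H^k_c(X_{\mathfrak F})\neq0$. Likewise, with positive probability, its complement in (ii) supports a non-zero element of $B$. For a cell $e$ in that support, $\partial e$ does not bound in $X_{\mathfrak F}$.

Let $\mathbb X^d$ be the cubical decomposition of $\mathbb R^d$, with $\Gamma=\mathbb Z^d$ and $1\le k\le d$.

**Corollary 4.4.** *Let $H$ be a translation-invariant closed subspace of $\ell^2(E)$ for $X=\mathbb X^d$. If $H\supsetneq\bar B$, then $\tilde H_{k-1}(X_{\mathfrak F};\mathbb Q)=0$ $\mathbf P^H$-a.s. If $H\subsetneq\bar B$, then $H_c^k(X_{\mathfrak F};\mathbb Q)=0$ $\mathbf P^H$-a.s.*

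*Proof.* We check irreducibility. If $Y$ has no non-zero entry between an invariant set $E'$ and its complement, then $\Pi_{E'}$ preserves $\bar B$. Hence $\Pi_{E'}\delta\sigma\perp\partial c$ for every $(k-1)$-cell $\sigma$ and $(k+1)$-cell $c$. A $(k-1)$-face of $c$ lies in exactly two $k$-faces of $c$, so $E'$ contains both or neither of them. It therefore contains all or none of the $k$-faces of $c$.

The orbits of $k$-cells correspond to the $k$-subsets of $\{1,\dots,d\}$. We have shown that membership in $E'$ is unchanged by exchanging one element of such a subset. Thus $E'$ is $\varnothing$ or $E$. ∎

The second group in Corollary 4.4 is the $k$th Čech cohomology of the one-point compactification. These are therefore the rational forms of the two groups about which Lyons asked for $H=\bar B$.

## 5. Below the Wired Spanning Forest

From now on, $G$ is the Cayley graph of an infinite group $\Gamma$ with respect to a finite symmetric generating set $S$ not containing the identity, $o$. We take $k=1$ and write $Y:=Y^{\rm W}$. Its range $\bigstar$ is the closure of the range of $\delta:\ell^2(\Gamma)\to\ell^2(E)$, and $\mathbf P^Y=\mathsf{WSF}$. We have
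$$\mathbf E^Q[\deg_{\mathfrak F}o]=2\operatorname{tr}_\Gamma Q,\qquad\operatorname{tr}_\Gamma Y=1,\qquad\operatorname{tr}_\Gamma Y^{\rm F}=1+\beta_1(\Gamma);$$
see Proposition 4.11 and Corollary 4.12 of Lyons (2009).

All paths are self-avoiding, and a **ray** is a one-sided infinite path. Let $s_n(Q)$ be the $\mathbf P^Q$-expected number of paths of length $n$ in $\mathfrak F$ that start at $o$. Let $\mathcal C$ be the vertex set of the component of $o$.

**Theorem 5.1.** *There is $a=a(G)>0$ with the following property. If $Q\le Y$ is an invariant positive contraction with $Q\ne Y$, and $\epsilon:=1-\operatorname{tr}_\Gamma Q$, then $\epsilon>0$ and*
$$s_n(Q)\le(4n+1)^{1+\log_2n}\exp\big(-a\epsilon\lfloor n/2\rfloor\big)\qquad(n\ge1).$$
*Thus $\chi:=\sum_{n\ge0}s_n(Q)<\infty$ and $\mathbf P^Q$-a.s. all components are finite. Moreover,*
$$\mathbf P^Q\big[|\mathcal C|\ge n\big]\le2\exp\big(-n/(4\chi^2)\big).$$

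Taking $Q$ to be the projection onto an invariant $H\subsetneq\bigstar$ proves the conjecture stated after Proposition 5.1 of Lyons (2009). The dependence of the first exponent on $\epsilon$ has the right order for every $G$. Indeed, $Q=(1-\epsilon)Y$ gives an independently thinned $\mathsf{WSF}$, for which $s_n(Q)\ge(1-\epsilon)^n$.

We need two lemmas. For symmetric $S'\subseteq S$, let $E(S')$ be the set of edges $\{x,xs\}$ with $s\in S'$.

**Lemma 5.2.** *Let $S',S''\subseteq S$ be non-empty and symmetric, and suppose that one of them generates a subgroup with more than two elements. Then $Y(e,f)\ne0$ for some $e\in E(S')$ and $f\in E(S'')$.*

*Proof.* Put $\Pi':=\Pi_{E(S')}$ and let $L'$ be the closure of the range of $Y\Pi'$. The closed ranges of an invariant operator and of its adjoint have the same $\Gamma$-dimension. Hence
$$\dim_\Gamma L'=\dim_\Gamma\overline{\Pi'\bigstar}=1-\dim_\Gamma\ker(\Pi'\delta).$$
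This kernel consists of the $\ell^2$-functions that are constant on left cosets of the subgroup $\Lambda'$ generated by $S'$. Its dimension is $1/|\Lambda'|$, read as $0$ when $\Lambda'$ is infinite.

Define $\Pi''$ and $L''$ similarly. Then $\dim_\Gamma L'+\dim_\Gamma L''\ge\frac12+\frac23>\dim_\Gamma\bigstar$. Both spaces lie in $\bigstar$, so they are not orthogonal. That is, $\Pi'Y\Pi''\ne0$. ∎

For $\mathsf{WSF}$ itself, a polynomial growth bound was proved by Lyons, Peres, Sun, and Zheng (2020). We need a bound that is uniform over a family of kernels.

**Lemma 5.3.** *Let $Q$ be an invariant positive contraction with $\operatorname{tr}_\Gamma Q=1$ such that $\mathbf P^Q$-a.s. all components are infinite. Then $s_n(Q)\le(4n+1)^{1+\log_2n}$ for $n\ge1$.*

*Proof.* If an invariant random subgraph of a Cayley graph has expected degree $2$ and only infinite components, then a.s. each component is a tree with at most two ends (Aldous and Lyons (2007), Theorem 6.2). In particular, at most two rays of $\mathfrak F$ start at $o$.

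Consider a path $\pi=(x_0,\dots,x_n)$ in $\mathfrak F$. For some $j$, there is a ray of $\mathfrak F$ that starts at $x_j$ and meets $\pi$ nowhere else: follow any ray from $x_0$ after its last visit to $\pi$. Call $\pi$ **forward** if one can take $j\ge n/2$. Either $\pi$ or its reversal is forward. By invariance, the expected number of forward paths of length $n$ that start at $o$ equals the expected number that end at $o$. Thus $s_n:=s_n(Q)$ is at most twice this common value.

Split a forward path at $x_j$ into $\pi_1$ and $\pi_2$. Then $\pi_2\subseteq\mathfrak F$, and $\pi_1$ begins a ray in $\mathfrak F\setminus\pi_2$. For fixed $\pi_1$ and $\pi_2$, these are increasing events that depend on disjoint sets of edges. The probability that both occur is therefore at most
$$\mathbf P^Q[\pi_2\subseteq\mathfrak F]\;\mathbf P^Q[\pi_1\text{ begins a ray in }\mathfrak F].$$
For fixed $j$, the first factor sums over $\pi_2$ to at most $s_{n-j}$, and the second sums over $\pi_1$ to at most $2$. Hence $s_n\le4\sum_{i\le n/2}s_i$.

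The partial sums $\sigma_n:=\sum_{i\le n}s_i$ thus satisfy $\sigma_0=1$ and $\sigma_n\le(4n+1)\sigma_{\lfloor n/2\rfloor}$. Induction gives the claim. ∎

*Proof of Theorem 5.1.* Put $q(e):=(Y-Q)(e,e)$. The sum of $q$ over the edges at $o$ is $2\epsilon$, which is positive because $Q\ne Y$. Hence $q\ge2t$ on some orbit $E'$ of edges, where $t:=\epsilon/|S|\le1/2$. Since $\exp(-2t)\le1-t$, (2.1) gives
$$\det Q_A\le(1-t)^{|A\cap E'|}\det Y_A\tag{5.1}$$
for all finite $A$. A path may contain few edges of $E'$, so (5.1) alone does not suffice. We compare with the wired forest in which the edges of $E'$ have conductance $1-t$.

Put $\Pi:=\Pi_{E'}$, $C:=I-t\Pi$, and
$$R:=Y+\sum_{j\ge1}t^j(Y\Pi Y)^j.$$
Then $R$ is the inverse of $YCY$ on $\bigstar$ and is zero on $\bigstar^\perp$. It follows that $\tilde Y:=C^{1/2}RC^{1/2}$ is the orthogonal projection onto $C^{1/2}\bigstar$. In particular, $\operatorname{tr}_\Gamma\tilde Y=1$.

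For a finite non-empty vertex set $V$, the vector $C^{1/2}\delta\mathbf 1_V$ is non-zero, is fixed by $\tilde Y$, and is supported on the edges leaving $V$. The corresponding minor of $I-\tilde Y$ vanishes, so $\mathbf P^{\tilde Y}$-a.s. one of these edges is present. Thus Lemma 5.3 applies to $\tilde Y$.

Put $w(e):=(Y\Pi Y)(e,e)=\sum_{f\in E'}|Y(e,f)|^2$. Apply (2.1) to the positive contractions $Y/(1+t)$ and $(Y+tY\Pi Y)/(1+t)$. Since $Y+tY\Pi Y\le R$, we get
$$\det Y_A\le\exp\big(-tw(A)/2\big)\det R_A.$$
Also, $\det\tilde Y_A=(1-t)^{|A\cap E'|}\det R_A$. Combining these with (5.1) yields
$$\det Q_A\le\exp\big(-tw(A)/2\big)\det\tilde Y_A.\tag{5.2}$$

The labels of two distinct adjacent edges $e,e'$ generate a subgroup with at least three elements. By Lemma 5.2 and invariance, $w(e)+w(e')>0$. Up to translation, there are only finitely many choices of $E'$, $e$, and $e'$. Thus $w(e)+w(e')\ge w_0$ for a constant $w_0>0$ depending only on $G$, and every path $A$ of length $n$ has $w(A)\ge w_0\lfloor n/2\rfloor$. Summing (5.2) over paths from $o$ and using Lemma 5.3 proves the bound on $s_n(Q)$, with $a:=w_0/(2|S|)$. Since $\mathbf E^Q|\mathcal C|\le\chi$, all components are finite a.s.

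For the last assertion, we use the tree-graph argument of Aizenman and Newman (1984). If $x_1,\dots,x_j\in\mathcal C$, then $o,x_1,\dots,x_j$ are joined by $2j-1$ edge-disjoint paths in $\mathfrak F$, some possibly of length $0$. These paths follow the pattern of one of the $(2j-3)!!$ trivalent trees with $j+1$ labelled leaves. By negative correlation, the probability that a given family of edge-disjoint paths is present is at most the product of their probabilities. Summing gives
$$\mathbf E^Q|\mathcal C|^j\le(2j-3)!!\,\chi^{2j-1}\le j!\,(2\chi^2)^j.$$
Hence $\mathbf E^Q\exp(|\mathcal C|/(4\chi^2))\le2$, and Markov's inequality finishes the proof. ∎

## 6. Above the Wired Spanning Forest

Let $\rho$ be the norm on $\ell^2(\Gamma)$ of the transition operator of simple random walk on $G$. By Kesten (1959), $\rho<1$ iff $\Gamma$ is non-amenable.

**Theorem 6.1.** *Let $Q\ge Y$ be an invariant positive contraction and $\epsilon:=\operatorname{tr}_\Gamma Q-1$.*

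(i) *If $\Gamma$ is amenable and $\epsilon>0$, then $\mathfrak F$ is connected $\mathbf P^Q$-a.s.*

(ii) *If $\Gamma$ is non-amenable and $\epsilon\le(1-\rho)^3/21$, then $\sum_x\mathbf P^Q[x\in\mathcal C]^2<\infty$, and $\mathbf P^Q$-a.s. there are infinitely many components, all infinite.*

*Proof.* (i) If $|S|=2$, then $G$ is a line and $Y=I$, so $\epsilon>0$ is impossible. Thus $|S|\ge3$. In any partition of $S$ into two non-empty symmetric sets, one of them has at least two elements and so generates a subgroup with at least three. By Lemma 5.2, $G$ is irreducible. Theorem 4.1(i) now gives $H_0(X_{\mathfrak F})\cong H_0(G)$.

(ii) Inequality (2.3) reduces the problem to a path count like the one for independent edges in BLPS (2001), Theorem 13.7. Put $\eta:=1-\rho$, $\lambda:=\eta/3$, and $q(e):=(Q-Y)(e,e)$. Define two matrices indexed by $\Gamma$:
$$T(x,y):=\sum_{\pi:\,x\to y}\exp(\lambda|\pi|)\det Y_\pi,\qquad N(x,y):=\frac{\exp(\lambda)}{\lambda}\,q(\{x,y\}).$$
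The sum is over paths, including the trivial path when $x=y$, and $N(x,y):=0$ unless $x$ and $y$ are adjacent.

Let $\tau(x,y)$ be the $\mathbf P^Q$-probability that $x$ and $y$ are connected. Apply (2.3) to $Y\le Q$ and to each path $\pi$ from $x$ to $y$. Deleting a set $J$ of edges from $\pi$ leaves $|J|+1$ consecutive paths, and $\det Y_{\pi\setminus J}$ is at most the product of their determinants. Summing over $\pi$ and $J$, we obtain the entrywise bound
$$\tau\le\sum_{j\ge0}T(NT)^j.\tag{6.1}$$

To estimate $T$, use Wilson's method rooted at infinity (BLPS (2001), Theorem 5.1), which applies because $G$ is transient. Take independent simple random walks $(X_i)$ from $x$ and $(X'_j)$ from $y$. The forest contains the loop erasure of the first walk, and the loop erasure of the second walk stopped on hitting that path. The vertices $x$ and $y$ are in the same tree iff such a hit occurs. In that case, their distance in the tree is at most $i+j$ for some $i,j$ with $X_i=X'_j$. Writing $p_m$ for the $m$-step transition probabilities, we get
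$$T(x,y)\le\sum_{i,j\ge0}\exp(\lambda(i+j))\,\mathbf P[X_i=X'_j]=\sum_{m\ge0}(m+1)\exp(\lambda m)\,p_m(x,y).$$
Now $\exp(\lambda)\le(1-\eta/3)^{-1}\le3/2$, whence $1-\rho\exp(\lambda)\ge2\eta/3$. Therefore
$$\|T\|\le\big(1-\rho\exp(\lambda)\big)^{-2}\le\frac9{4\eta^2}.$$
The matrix $N$ is symmetric and non-negative, with row sums $2\epsilon\exp(\lambda)/\lambda\le9\epsilon/\eta$. Thus
$$\|N\|\,\|T\|\le\frac{81\epsilon}{4\eta^3}\le\frac{81}{84}<1.$$
By (6.1), $\tau$ is a bounded operator on $\ell^2(\Gamma)$. In particular, $\tau(o,\cdot)\in\ell^2(\Gamma)$.

If there are at most $m$ components, then among any $m+1$ vertices, two are connected. Choosing these vertices far apart shows that this event has probability $0$ for every $m$. Finally, $Y\le Q\le I$ implies that $Q$ fixes $\delta\mathbf 1_V$ for every finite vertex set $V$. As in Section 5, this excludes finite components. ∎

**Corollary 6.2.** *Suppose that $\beta_1(\Gamma)<(1-\rho)^3/21$. Then the following hold.*

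(i) *$\mathsf{FSF}$ a.s. has infinitely many trees.*

(ii) *There is $\epsilon_0>0$ such that $\mathbf P^H$-a.s. $\mathfrak F$ is disconnected for every invariant closed $H\supseteq Z^\perp$ with $\dim_\Gamma H<\dim_\Gamma Z^\perp+\epsilon_0$.*

(iii) *For all sufficiently small $t>0$, the kernel $Q_t:=Y^{\rm F}+t(I-Y^{\rm F})$ has $\theta_+(Q_t)>0$.*

*Proof.* The hypothesis implies that $\rho<1$. Since $Y^{\rm F}\ge Y$ and $\operatorname{tr}_\Gamma Y^{\rm F}=1+\beta_1(\Gamma)$, parts (i) and (ii) follow from Theorem 6.1(ii), with $\epsilon_0:=(1-\rho)^3/21-\beta_1(\Gamma)$.

That theorem also applies to $Q_t$ for small $t$. Hence the endpoints of some edge $e$ lie in different components with positive probability. For this edge, $Q_t(e,e)<1$, so $Y^{\rm F}(e,e)<1$ and $(Q_t-Y^{\rm F})(e,e)>0$. This proves (iii). ∎

The hypothesis holds for every Cayley graph of a non-amenable group with $\beta_1(\Gamma)=0$. Examples are the product of $\mathbb Z$ with a non-abelian free group and all infinite Kazhdan groups. On all these graphs, part (ii) rules out the subspaces sought in Section 5 of Lyons (2009). Kazhdan groups nevertheless have cost $1$ by Hutchcroft and Pete (2020), so for them the obstruction lies in the determinantal construction.

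The corollary also covers groups with $\beta_1(\Gamma)>0$. Let $\Lambda$ be non-amenable with generating set $S_0$, and give $\Lambda\times\mathbb Z/m\mathbb Z$ the generating set $S_0\times\mathbb Z/m\mathbb Z$. The spectral radius does not depend on $m$, while the first $\ell^2$-Betti number is $\beta_1(\Lambda)/m$. Thus $\mathsf{FSF}$ has infinitely many trees for all large $m$. For the free group of rank $2$ with its standard generators, $\rho=\sqrt3/2$, and $m\ge9000$ suffices.

## References

Aizenman, M. and Newman, C.M. (1984). Tree graph inequalities and critical behavior in percolation models. *J. Statist. Phys.* **36**, 107–143.

Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* **12**, 1454–1508.

Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (2001). Uniform spanning forests. *Ann. Probab.* **29**, 1–65.

Bursics, B., Grebík, J., and Vidnyánszky, Z. (2026). A counterexample to the subgraphings approximate the cost problem. arXiv:2611.20262.

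Burton, R. and Pemantle, R. (1993). Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances. *Ann. Probab.* **21**, 1329–1371.

Cheeger, J. and Gromov, M. (1986). $L_2$-cohomology and group cohomology. *Topology* **25**, 189–215.

Eckmann, B. (1999). Approximating $\ell_2$-Betti numbers of an amenable covering by ordinary Betti numbers. *Comment. Math. Helv.* **74**, 150–155.

Elek, G. (2006). The strong approximation conjecture holds for amenable groups. *J. Funct. Anal.* **239**, 345–355.

Gaboriau, D. (2002). Invariants $\ell^2$ de relations d'équivalence et de groupes. *Publ. Math. Inst. Hautes Études Sci.* **95**, 93–150.

Hutchcroft, T. and Pete, G. (2020). Kazhdan groups have cost 1. *Invent. Math.* **221**, 873–891.

Kesten, H. (1959). Full Banach mean values on countable groups. *Math. Scand.* **7**, 146–156.

Lyons, R. (2003). Determinantal probability measures. *Publ. Math. Inst. Hautes Études Sci.* **98**, 167–212.

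Lyons, R. (2009). Random complexes and $\ell^2$-Betti numbers. *J. Topol. Anal.* **1**, 153–175.

Lyons, R. (2014). Determinantal probability: basic properties and conjectures. *Proc. ICM 2014*. arXiv:1406.2707.

Lyons, R., Peres, Y., Sun, X., and Zheng, T. (2020). Occupation measure of random walks and wired spanning forests in balls of Cayley graphs. *Ann. Fac. Sci. Toulouse Math.* **29**, 97–109.

Lyons, R., Pichot, M., and Vassout, S. (2008). Uniform non-amenability, cost, and the first $\ell^2$-Betti number. *Groups Geom. Dyn.* **2**, 595–617.

Lyons, R. and Steif, J.E. (2003). Stationary determinantal processes: phase multiplicity, Bernoullicity, entropy, and domination. *Duke Math. J.* **120**, 515–575.

OpenAI (2026). The free uniform spanning forest is a factor of IID. Preprint, github.com/openai/math.

Pemantle, R. (1991). Choosing a spanning tree for the integer lattice uniformly. *Ann. Probab.* **19**, 1559–1574.

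Pete, G. and Timár, Á. (2022). The free uniform spanning forest is disconnected in some virtually free groups, depending on the generator set. *Ann. Probab.* **50**, 2218–2243.
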